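\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exe}[theo]{Example}
\newenvironment{remark}{\begin{rem}\em}{\end{rem}}
\newenvironment{example}{\begin{exe}\em}{\end{exe}}
\newenvironment{proof}{\noindent{\it Proof}.}
{\unskip\hfill\null\nobreak\hfill\rule{1ex}{1ex}\vskip1em\par}

\def\g{\mathfrak}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\Car{\operatorname{Car}}
\def\reg{\mathrm{reg}}

\title{On invariant vector fields on the tangent space of a reductive
symmetric space: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

When a Lie group acts on a manifold, invariant vector fields send
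invariant smooth functions to invariant smooth functions, and one may ask
which derivations of the algebra of invariants are obtained in this way.
There is already an obstruction for the rotations of the plane. The
derivation $F(|x|^2)\mapsto F'(|x|^2)$ sends $|x|^2$ to $1$, whereas a
smooth vector field sends $|x|^2$ to a function vanishing at the origin.

For compact groups the question was answered by G.~Schwarz (\cite{Sch},
Theorem 0.2). For the isotropy representation of a Riemannian symmetric
space, M.~Ra\"is expressed the answer by means of one polynomial, the
discriminant $\Phi$: the derivation must preserve the ideal generated by
$\Phi$ (see the introduction of \cite{BK}). A.~Bouaziz and N.~Kamoun
extended this criterion to all reductive symmetric spaces (\cite{BK},
Theorem 2.1). Their proof, the only one we know of, uses the theorem on
the division of smooth functions by an arbitrary polynomial \cite{Ma},
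Kamoun's description of invariant smooth functions by their restrictions
to Cartan subspaces (\cite{Ka} and \cite{Ka2}), a case of Schwarz's
theorem, a flatness argument, and the theorem of Kostant and Rallis on the
differentials of the basic invariants at regular elements that are not
semisimple (\cite{K-R}, Theorem 13).

The purpose of this article is to prove the theorem of Bouaziz and Kamoun
without any of these results. Apart from the classical structure theory
listed in Section \ref{statement}, we need only Taylor's formula. We keep
from \cite{BK} the reduction to a problem of division by $\Phi$, through
Cramer's rule, and the use of the Weyl group symmetry of Taylor series.
The simplification comes from two observations.

The first is that the quotient of a smooth function by a polynomial is
smooth as soon as its derivatives are locally bounded. Bounds can be
checked on each Cartan subspace separately, so jets on different Cartan
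subspaces never have to be matched. The second is that on a Cartan
subspace $\Phi$ is the square of a product $\pi$ of linear forms, and
that by symmetry it is enough to divide by $\pi$. The first half of the
theorem then reduces to the identity $\nabla(\pi^2)=2\pi\nabla\pi$, and
the second half to a computation modulo one root.

Some of the devices we use have classical models. The differentiation with
respect to the basic invariants in Lemma \ref{parity} is Solomon's
argument \cite{So}. Obtaining smoothness from the behaviour of the
derivatives on the regular set, or from the iteration of an operator which
preserves invariant functions, is familiar in the Riemannian case from the
work of Ball \cite{Ba} and Dadok \cite{Da}. The computation modulo a root
is a smooth version of the description, due to Arnold \cite{Ar} and Saito
\cite{Sa}, of the vector fields tangent to the discriminant of a
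reflection group.

Finally, we mention that polynomial vector fields tangent to the
discriminant have recently been studied for stable polar representations
in \cite{BFM}.

\section{Statement of the main result}\label{statement}

Functions and polynomials are complex valued. A vector field on an open
subset $\Omega$ of a real vector space $V$ is a smooth map
$\Omega\to V_{\C}$, and $\g X(\Omega)$ is the space of these fields.
Polynomials on $V$ are also regarded as polynomials on $V_{\C}$.

Let $G$ be a connected reductive Lie group, $\sigma$ an involution of $G$,
and $H$ the identity component of $G^{\sigma}$. Write
$\g g=\g h\oplus\g q$ for the eigenspace decomposition of the Lie algebra
of $G$ under $\sigma$. Gradients on $\g q$ and on its Cartan subspaces are
taken with respect to a fixed nondegenerate symmetric bilinear form
$\kappa$ on $\g g$, invariant under $G$ and $\sigma$. For $a\in\g q$, the
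centralizers of $a$ are written $H^a$, $\g g^a$, $\g h^a$, $\g q^a$.

Let $\Car(\g q)$ be the set of Cartan subspaces of $\g q$, and $\ell$
their common dimension. For $\g a\in\Car(\g q)$, choose a positive system
for the roots of $\g a_{\C}$ in $\g g_{\C}$, and let $\Delta^+$ be the set
of positive roots $\alpha$ such that $\alpha/2$ is not a root. No two
elements of $\Delta^+$ are proportional. The reflections $r_\alpha$,
$\alpha\in\Delta^+$, generate the Weyl group $W$. It acts on $\g a_{\C}$
preserving $\kappa$, but it need not preserve $\g a$. It contains the
group $W(H,\g a)$ induced on $\g a$ by its normalizer in $H$. Put
$$\pi=\prod_{\alpha\in\Delta^+}\bigl(\sqrt{-1}\,\alpha\bigr),
\qquad\mbox{so that}\qquad
\pi^2=\prod_{\alpha\in\Delta^+\cup(-\Delta^+)}\alpha .$$

We use the following classical facts. See \cite{K-R} and (\cite{Bou},
Chapter V, \S5) for the first, and \cite{O-M}, \cite{vD} for the others.

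\begin{itemize}
\item[(C1)] Restriction is an isomorphism $\C[\g q]^H\to\C[\g a]^W$
(Chevalley). The algebra $\C[\g q]^H$ has $\ell$ algebraically independent
homogeneous generators $P_1,\ldots,P_\ell$. Their restrictions
$p_1,\ldots,p_\ell$ to $\g a$ have $0$ as their only common zero, and
their Jacobian determinant is a nonzero constant times $\pi$. Moreover
$\pi\circ r_\alpha=-\pi$ for $\alpha\in\Delta^+$.
\end{itemize}

We fix such generators. The {\em discriminant} $\Phi$ is the element of
$\C[\g q]^H$ which restricts to $\pi^2$; it is the same for all $\g a$.
For $F\subset\g q$ we put $F_{\reg}=\{x\in F:\Phi(x)\neq0\}$.

\begin{itemize}
\item[(C2)] If $a\in\g q$ is semisimple, then $\g q$ is the orthogonal
direct sum of $\g q^a$ and $[\g h,a]$, and $(\g g^a,\g h^a)$ is a
reductive symmetric pair. Its Cartan subspaces are those of $\g q$ which
contain $a$, and its roots are those which vanish at $a$.

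\item[(C3)] Every $x\in\g q_{\reg}$ is semisimple, and $\g q^x$ is the
unique Cartan subspace containing $x$.

\item[(C4)] There are finitely many $H$-conjugacy classes of Cartan
subspaces. For every $x\in\g q$, the closure of $H\cdot x$ contains the
semisimple part of $x$.
\end{itemize}

By (C2) and (C3), the tangent space to the orbit of $x\in\g a_{\reg}$ is
the orthogonal complement $\g a^\perp$ of $\g a$ in $\g q$. The
differential at $x$ of an invariant function therefore vanishes on
$\g a^\perp$. In particular, by density,
\begin{equation}\label{grad}
(\nabla P)|\g a=\nabla(P|\g a)\qquad\mbox{for all }P\in\C[\g q]^H .
\end{equation}

An $H$-invariant open set $\U\subset\g q$ is {\em completely
$H$-invariant} if the semisimple part of each element of $\U$ lies in
$\U$. For $X\in\g X(\U)^H$, let $D_X$ be the derivation $f\mapsto Xf$ of
$C^\infty(\U)^H$.

\begin{theo}[Bouaziz and Kamoun]\label{main}
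Let $\U$ be a completely $H$-invariant open subset of $\g q$.

{\rm (i)} For every $X\in\g X(\U)^H$, the derivation $D_X$ preserves the
ideal $\Phi\,C^\infty(\U)^H$.

{\rm (ii)} If a $\C$-linear derivation $D$ of $C^\infty(\U)^H$ preserves
this ideal, there are unique
$\varphi_1,\ldots,\varphi_\ell\in C^\infty(\U)^H$ such that $D=D_X$ with
$X=\sum_i\varphi_i\nabla P_i$.
\end{theo}

Part (i) is proved in Section \ref{proof1} and part (ii) in Section
\ref{proof2}. From now on $\U$ is fixed, and for a function $f$ on $\U$ we
write $f|\g a$ for its restriction to $\U\cap\g a$.

\section{Taylor expansion and division}\label{taylor}

In this section $\Omega$ is an open subset of a Euclidean space $V$. A
function defined on a subset $\Omega'$ of $\Omega$ is called {\em locally
bounded on $\Omega$} if every point of $\Omega$ has a neighbourhood $B$
such that the function is bounded on $B\cap\Omega'$.

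\begin{lemma}\label{bounded}
Let $f\in C^\infty(\Omega)$, let $Q$ be a nonzero polynomial, and put
$g=f/Q$ on $\Omega'=\{x\in\Omega:Q(x)\neq0\}$. If $g$ and all its partial
derivatives are locally bounded on $\Omega$, then $g$ extends to a smooth
function on $\Omega$.
\end{lemma}

\begin{proof}
Let $u$ be a partial derivative of $g$ of any order $\geq 0$. It has the
form $f_1/Q^k$ with $f_1\in C^\infty(\Omega)$. Let $B\subset\Omega$ be an
open ball such that $u$ and $du$ are bounded on $B\cap\Omega'$, and let
$x,y\in B\cap\Omega'$. The restriction of $Q^k$ to the segment $[x,y]$ is
a nonzero polynomial in one variable. At each of its finitely many zeros
the restriction of $f_1$ vanishes to at least the same order, because $u$
is bounded. So the restriction of $u$ extends smoothly to the whole
segment, and
\begin{equation}\label{segment}
u(y)-u(x)=\int_0^1du\bigl(x+t(y-x)\bigr)(y-x)\,dt .
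\end{equation}
Hence $u$ is Lipschitz on the dense subset $B\cap\Omega'$ of $B$.

Thus $g$ and all its partial derivatives extend continuously to $\Omega$.
By continuity the extensions satisfy (\ref{segment}) for all $x,y\in B$.
So the extension of each $u$ is of class $C^1$, and its differential is
the extension of $du$. The lemma follows.
\end{proof}

For $f\in C^\infty(\Omega)$ and $a\in\Omega$, let $T_af$ be the Taylor
series at $0$ of $y\mapsto f(a+y)$. It belongs to the ring $\C[[V]]$ of
formal power series on $V_{\C}$. This ring is an integral domain in which
every nonzero linear form is prime. If $\alpha$ and $\beta$ are linearly
independent linear forms, then $\alpha$ does not divide
$T_a\beta=\beta(a)+\beta$.

\begin{lemma}\label{linear}
Let $\alpha_1,\ldots,\alpha_m$ be nonzero, pairwise nonproportional linear
forms on $V_{\C}$, and let $f\in C^\infty(\Omega)$. Suppose that
$\alpha_i$ divides $T_af$ whenever $a\in\Omega$ and $\alpha_i(a)=0$. Then
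$\alpha_1\cdots\alpha_m$ divides $f$ in $C^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_1$ and $L=V\cap\ker\alpha$. Let $B\subset\Omega$ be a
closed ball centred on $L$, and fix $k\geq0$. For $x\in B\setminus L$, let
$a\in B$ be the orthogonal projection of $x$ on $L$. Since $\alpha$ is
injective on the orthogonal complement of $L$ in $V$, we have
$|x-a|=O(|\alpha(x)|)$. Here and below the constants do not depend on $x$.

Write $f=S+R$, where $S$ is the Taylor polynomial of order $k$ of $f$ at
$a$. By hypothesis $S/\alpha$ is a polynomial of degree less than $k$, so
its derivatives of order $k$ vanish. For $0\leq j\leq k$, the derivatives
of order $j$ of $R$ at $x$ are $O(|x-a|^{k+1-j})$, and those of order
$k-j$ of $1/\alpha$ are $O(|\alpha(x)|^{-(k+1-j)})$. By Leibniz's rule,
the derivatives of order $k$ of $f/\alpha$ are bounded on $B\setminus L$.
Lemma \ref{bounded} gives $f=\alpha_1f_1$ with $f_1$ smooth.

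If $i>1$ and $\alpha_i(a)=0$, the prime $\alpha_i$ divides
$(T_a\alpha_1)(T_af_1)$, hence divides $T_af_1$. We conclude by induction
on $m$.
\end{proof}

\section{Descent to Cartan subspaces}\label{descent}

We need two simple consequences of (C2). Both are of a kind that is
standard in Harish-Chandra's method of descent.

\begin{lemma}\label{localbound}
Let $g$ be an $H$-invariant function on $\U_{\reg}$. Suppose that for each
$\g a\in\Car(\g q)$ its restriction to $\U\cap\g a_{\reg}$ is locally
bounded on $\U\cap\g a$. Then $g$ is locally bounded on $\U$.
\end{lemma}

\begin{proof}
The points of $\U$ near which $g$ is bounded form an $H$-invariant open
set. By (C4) and the complete invariance of $\U$, it is enough to show
that this set contains every semisimple $a\in\U$.

By (C4) for the pair $(\g g^a,\g h^a)$, every Cartan subspace containing
$a$ is $H^a$-conjugate to one of finitely many, say
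$\g a_1,\ldots,\g a_n$. The function $N=\sum_j|P_j|^{1/\deg P_j}$ is
continuous, $H$-invariant and positively homogeneous of degree $1$. On
$\g a_i$ it vanishes only at $0$, so it is comparable to a norm there.
For small $\varepsilon>0$, the sets
$K_i=\{y\in\g a_i:N(y-a)\leq\varepsilon\}$ are therefore compact subsets
of $\U$, and $g$ is bounded on $K_{\reg}$, where $K=\bigcup_iK_i$.

Let $S=\{y\in\g q^a:N(y-a)<\varepsilon\}$. If $y\in S_{\reg}$, then
$\g q^y$ is a Cartan subspace containing $a$, so $h\cdot y\in\g a_i$ for
some $i$ and some $h\in H^a$. As $N(h\cdot y-a)=N(y-a)$, we have
$h\cdot y\in K_{\reg}$. Hence $g$ is bounded on $(H\cdot S)_{\reg}$.
Finally, $H\cdot S$ is a neighbourhood of $a$, because by (C2) the action
map $H\times\g q^a\to\g q$ is a submersion at $(1,a)$.
\end{proof}

\begin{lemma}\label{extension}
Let $\g a\in\Car(\g q)$ and $u\in C_c^\infty(\g a_{\reg})$. Put
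$$\widetilde u(h\cdot y)=\sum_{w\in W(H,\g a)}u(w\cdot y)
\qquad(h\in H,\ y\in\g a_{\reg}),$$
and $\widetilde u=0$ outside $H\cdot\g a_{\reg}$. Then
$\widetilde u\in C^\infty(\g q)^H$.
\end{lemma}

\begin{proof}
By (C3), an element of $H$ which sends a point of $\g a_{\reg}$ into a
Cartan subspace $\g b$ sends $\g a$ onto $\g b$. So $\widetilde u$ is well
defined, and it vanishes on $H\cdot\g b_{\reg}$ if $\g b$ is not conjugate
to $\g a$. For every $\g b\in\Car(\g q)$ the map
$H\times\g b_{\reg}\to\g q$ is a submersion, by (C2) and (C3). Hence
$\widetilde u$ is smooth on $\g q_{\reg}$. If $|\Phi|\geq\varepsilon>0$ on
the support of $u$, then $\widetilde u$ vanishes on the open set
$\{|\Phi|<\varepsilon\}$, which contains the remaining points of $\g q$.
\end{proof}

\section{Even functions on Cartan subspaces}\label{cartan}

Fix $\g a\in\Car(\g q)$ and put $\V=\U\cap\g a$. We call
$u\in C^\infty(\V)$ {\em even} if
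$$(T_au)\circ r_\alpha=T_au\qquad
\mbox{whenever }\alpha\in\Delta^+,\ a\in\V\mbox{ and }\alpha(a)=0,$$
and {\em odd} if the same holds with $-T_au$ on the right. The polynomial
$\pi$ is odd. Since $\C[[\g a]]$ is an integral domain, a smooth function
$v$ is even if $\pi v$ is odd, and odd if $\pi v$ is even.

By (C1) and Cramer's rule, there are unique polynomial vector fields
$Z_1,\ldots,Z_\ell$ on $\g a_{\C}$ such that
\begin{equation}\label{dual}
Z_j\,p_k=\delta_{jk}\,\pi .
\end{equation}
As the $p_k$ are $W$-invariant and $\pi\circ r_\alpha=-\pi$, uniqueness
gives
\begin{equation}\label{anti}
Z_j(r_\alpha x)=-r_\alpha Z_j(x)\qquad(x\in\g a_{\C},\ \alpha\in\Delta^+).
\end{equation}

\begin{lemma}\label{parity}
{\rm (i)} If $f\in C^\infty(\U)^H$, then $f|\g a$ is even.

{\rm (ii)} If $u$ is odd, then $u/\pi$ extends to an even function on
$\V$.

{\rm (iii)} If $u$ is even, then $(Z_ju)/\pi$ extends to an even function
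on $\V$.
\end{lemma}

\begin{proof}
(i) Let $a\in\V$. The homogeneous terms of the Taylor series of
$y\mapsto f(a+y)$, $y\in\g q^a$, are $H^a$-invariant polynomials on
$\g q^a$. By (C1) for the pair $(\g g^a,\g h^a)$, their restrictions to
$\g a$ are invariant under every $r_\alpha$ with $\alpha(a)=0$.

(ii) If $\alpha(a)=0$, the homogeneous terms of $T_au$ change sign under
$r_\alpha$. They therefore vanish on the hyperplane $\ker\alpha$ of
$\g a_{\C}$, and $\alpha$ divides $T_au$. By Lemma \ref{linear}, $u=\pi v$
with $v$ smooth, and $v$ is then even.

(iii) By (\ref{anti}) and the chain rule, $Z_ju$ is odd. Apply (ii).
\end{proof}

\section{Division by the discriminant}\label{division}

Both parts of Theorem \ref{main} will follow from the next proposition.

\begin{prop}\label{divide}
Let $f\in C^\infty(\U)^H$. If $\pi$ divides $f|\g a$ in
$C^\infty(\U\cap\g a)$ for every $\g a\in\Car(\g q)$, then
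$f\in\Phi\,C^\infty(\U)^H$.
\end{prop}

\begin{proof}
Let $\E$ be the set of those $g\in C^\infty(\U_{\reg})^H$ whose
restriction to $\U\cap\g a_{\reg}$ extends to an even function on
$\U\cap\g a$, for every $\g a\in\Car(\g q)$. By Lemma \ref{localbound},
the elements of $\E$ are locally bounded on $\U$.

The function $f|\g a$ is even, so the smooth function $(f|\g a)/\pi$ is
odd. By Lemma \ref{parity}(ii), $(f|\g a)/\pi^2$ extends to an even
function. Thus $f/\Phi\in\E$.

Now let $g$ be any element of $\E$. At $x\in\U\cap\g a_{\reg}$, the
differentials $dP_j(x)$ form a basis of the space of linear forms on
$\g q_{\C}$ which vanish on $\g a^\perp$, and $dg(x)$ belongs to this
space. Hence
\begin{equation}\label{chain}
dg=\sum_{j=1}^{\ell}g_j\,dP_j\qquad\mbox{on }\U_{\reg},
\end{equation}
with unique functions $g_j$. They are smooth because the $dP_j$ are
linearly independent at each point, and $H$-invariant by uniqueness.
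Evaluating (\ref{chain}) on $Z_j$ gives $g_j=Z_j(g|\g a)/\pi$ on
$\U\cap\g a_{\reg}$. So $g_j\in\E$, by Lemma \ref{parity}(iii).

By (\ref{chain}) and induction, every partial derivative of an element of
$\E$ is a finite sum of elements of $\E$ multiplied by polynomials. It is
therefore locally bounded on $\U$. Lemma \ref{bounded} now shows that
$f/\Phi$ extends smoothly to $\U$. The extension is $H$-invariant by
density.
\end{proof}

\section{Proof of the first part of Theorem \ref{main}}\label{proof1}

Let $X\in\g X(\U)^H$. Then $X\Phi\in C^\infty(\U)^H$, and for every
$\g a\in\Car(\g q)$ formula (\ref{grad}) gives
$$(X\Phi)|\g a=\kappa\bigl(X|\g a,\nabla(\pi^2)\bigr)
=2\pi\,\kappa(X|\g a,\nabla\pi).$$
By Proposition \ref{divide}, $X\Phi\in\Phi\,C^\infty(\U)^H$. Since
$X(\Phi f)=(X\Phi)f+\Phi\,Xf$, the derivation $D_X$ preserves this ideal.

\section{Proof of the second part of Theorem \ref{main}}\label{proof2}

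\begin{lemma}\label{determined}
A $\C$-linear derivation $\delta$ of $C^\infty(\U)^H$ which annihilates
$P_1,\ldots,P_\ell$ is zero.
\end{lemma}

\begin{proof}
Let $f\in C^\infty(\U)^H$, $x\in\U_{\reg}$ and $\g a=\g q^x$. In linear
coordinates on $\g a$, the map $p=(p_1,\ldots,p_\ell)$ satisfies
$p(y)-p(x)=M(y)(y-x)$ for a polynomial matrix $M$. The matrix $M(x)$ is
the Jacobian matrix of $p$ at $x$, so $M$ is invertible near $x$. Taylor's
formula for $f|\g a$ then gives smooth functions $v_j$ on a ball
$B\subset\U\cap\g a_{\reg}$ centred at $x$ such that
$$f-f(x)=\sum_jv_j\,\bigl(p_j-p_j(x)\bigr)\qquad\mbox{on }B.$$
Choose $\chi\in C_c^\infty(B)$ with $\chi\geq0$ and $\chi(x)>0$, and put
$u_j=\chi v_j$. Since $f$ and the $P_j$ are invariant, we get, in the
notation of Lemma \ref{extension},
$$\widetilde\chi\,\bigl(f-f(x)\bigr)
=\sum_j\widetilde u_j\,\bigl(P_j-P_j(x)\bigr)\qquad\mbox{on }\U.$$
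Applying $\delta$ and evaluating at $x$ gives
$\widetilde\chi(x)\,(\delta f)(x)=0$, and $\widetilde\chi(x)>0$. So
$\delta f$ vanishes on $\U_{\reg}$, hence on $\U$.
\end{proof}

Let $D$ be a $\C$-linear derivation of $C^\infty(\U)^H$ such that
$D\Phi=\theta\Phi$ with $\theta\in C^\infty(\U)^H$. Consider the linear
system
\begin{equation}\label{system}
DP_j=\sum_{i=1}^{\ell}\varphi_i\,\kappa(\nabla P_i,\nabla P_j),
\qquad1\leq j\leq\ell .
\end{equation}
By Lemma \ref{determined}, functions $\varphi_i\in C^\infty(\U)^H$ satisfy
(\ref{system}) if and only if $D=D_X$ with $X=\sum_i\varphi_i\nabla P_i$.
By (\ref{grad}), the determinant of the system restricts on a Cartan
subspace to the Gram determinant of the $\nabla p_i$. By (C1) it is
therefore a nonzero constant times $\Phi$. So (\ref{system}) has a unique
solution on the dense set $\U_{\reg}$, which proves the uniqueness in the
theorem. By Cramer's rule this solution has the form
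$$\varphi_i=\psi_i/\Phi,\qquad\psi_i\in C^\infty(\U)^H .$$
Existence now follows from Proposition \ref{divide} and the next lemma.

\begin{lemma}\label{last}
For every $\g a\in\Car(\g q)$ and every $i$, the polynomial $\pi$ divides
$\psi_i|\g a$ in $C^\infty(\U\cap\g a)$.
\end{lemma}

\begin{proof}
All functions are restricted to $\V=\U\cap\g a$. Consider the smooth
vector field $Z=\sum_j(DP_j)Z_j$ on $\V$. By (\ref{dual}),
$Zp_j=\pi\,DP_j$. Since $\Phi$ is a polynomial in the $P_j$, Leibniz's
rule gives $Z(\pi^2)=\pi\,D\Phi=\theta\pi^3$, that is,
\begin{equation}\label{tangent}
Z\pi=\tfrac12\,\theta\pi^2 .
\end{equation}
On $\V_{\reg}$ we have $Z=\pi\sum_k\varphi_k\nabla p_k$, because by
(\ref{system}) and (\ref{grad}) both sides act in the same way on the
$p_j$. By (\ref{dual}) it follows that $\kappa(Z,Z_i)=\pi^2\varphi_i$
there, and by density
\begin{equation}\label{psi}
\psi_i=\kappa(Z,Z_i)\qquad\mbox{on }\V .
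\end{equation}

Let $\alpha\in\Delta^+$ and write $\pi=\alpha\pi'$. By (\ref{anti}), on
the hyperplane $\ker\alpha$ of $\g a_{\C}$ the field $Z_i$ takes its
values in the $(-1)$-eigenspace of $r_\alpha$, which is $\C\nabla\alpha$.
Hence $Z_i=b\,\nabla\alpha+\alpha Y$, where $b$ is a polynomial and $Y$ is
a polynomial vector field. Using (\ref{psi}), then Leibniz's rule, then
(\ref{tangent}), we find
$$\pi'\psi_i\equiv b\,\pi'\,(Z\alpha)\equiv b\,(Z\pi)\equiv0
\pmod{\alpha\,C^\infty(\V)} .$$
If $a\in\V$ and $\alpha(a)=0$, the prime $\alpha$ of $\C[[\g a]]$ thus
divides $(T_a\pi')(T_a\psi_i)$. It does not divide $T_a\pi'$, so it
divides $T_a\psi_i$. Lemma \ref{linear} concludes the proof.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Remarks}

\begin{remark}
The argument of Section \ref{division} also gives the division theorem of
(\cite{BK}, Proposition 5.1). Let $f\in C^\infty(\U)^H$, let
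$P\in\C[\g q]^H$ be nonzero, and suppose that
$f|\g a=(P|\g a)\,g_{\g a}$ with $g_{\g a}$ smooth, for every
$\g a\in\Car(\g q)$. The $g_{\g a}$ are unique, so by (C3) they define an
invariant function $g$ on $\U_{\reg}$. It is smooth because the maps
$H\times\g a_{\reg}\to\g q$ are submersions. Each $g_{\g a}$ is even,
since $f|\g a$ and $P|\g a$ are. So $g\in\E$, and Lemma \ref{bounded} with
$Q=P$ shows that $f\in P\,C^\infty(\U)^H$.
\end{remark}

\begin{remark}
No compatibility between different classes of Cartan subspaces is imposed
on the elements of $\E$, and they need not extend to $\U$, as the example
below shows. For $f/\Phi$ the compatibility comes from the smoothness of
the numerator, through Lemma \ref{bounded}. This is what replaces the
verification in \cite{BK} of the gluing conditions of (\cite{Ka},
Theorem 5.1).
\end{remark}

\begin{example}
Let $G=\mathrm{SL}(2,\R)$ and let $\sigma$ be conjugation by
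$\mathrm{diag}(1,-1)$. Then
$$\g q=\left\{\begin{pmatrix}0&x\\y&0\end{pmatrix}:x,y\in\R\right\},
\qquad\Phi=-4xy,$$
and the Cartan subspaces are the lines through the origin other than the
two axes. Take $\U=\g q$. The function $g=\mathrm{sign}(xy)$ is constant
on each $\g a_{\reg}$, so it belongs to $\E$. It has no continuous
extension to $\g q$, and indeed $\Phi g=-4|xy|$ is not smooth.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, {\em Wave front evolution and equivariant Morse
lemma}, Comm. Pure Appl. Math. {\bf 29} (1976), 557--582.

\bibitem{Ba} J. M. Ball, {\em Differentiability properties of symmetric
and isotropic functions}, Duke Math. J. {\bf 51} (1984), 699--728.

\bibitem{BFM} V. Benedetti, D. Faenzi and S. Marchesi, {\em Derivations
tangent to polar discriminants}, arXiv:2611.12413 (2026).

\bibitem{BK} A. Bouaziz and N. Kamoun, {\em Sur les champs de vecteurs
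invariants sur l'espace tangent d'un espace sym\'etrique r\'eductif},
J. Lie Theory {\bf 25} (2015), 307--326. Statements are numbered here as
in arXiv:1308.5108.

\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres 4,
5 et 6}, Hermann, Paris, 1968.

\bibitem{Da} J. Dadok, {\em On the $C^\infty$ Chevalley's theorem}, Adv.
Math. {\bf 44} (1982), 121--131.

\bibitem{vD} G. van Dijk, {\em Orbits on real affine symmetric spaces I:
the infinitesimal case}, Indag. Math. {\bf 45} (1983), 51--66.

\bibitem{Ka} N. Kamoun, {\em Fonctions ind\'efiniment diff\'erentiables
invariantes sur l'espace tangent d'un espace sym\'etrique}, Ann. Fac. Sci.
Toulouse Math. (6) {\bf 7} (1998), 293--311.

\bibitem{Ka2} N. Kamoun, {\em Restrictions \`a un sous-espace de Cartan
des fonctions $C^\infty$ invariantes sur l'espace tangent d'un espace
sym\'etrique}, J. Lie Theory {\bf 8} (1998), 311--324.

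\bibitem{K-R} B. Kostant and S. Rallis, {\em Orbits and representations
associated with symmetric spaces}, Amer. J. Math. {\bf 93} (1971),
753--809.

\bibitem{Ma} B. Malgrange, {\em Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem{O-M} T. Oshima and T. Matsuki, {\em Orbits on affine symmetric
spaces under the action of the isotropy subgroups}, J. Math. Soc. Japan
{\bf 32} (1980), 399--414.

\bibitem{Sa} K. Saito, {\em On a linear structure of the quotient variety
by a finite reflexion group}, Publ. Res. Inst. Math. Sci. {\bf 29} (1993),
535--579.

\bibitem{Sch} G. W. Schwarz, {\em Lifting smooth homotopies of orbit
spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 51} (1980), 37--135.

\bibitem{So} L. Solomon, {\em Invariants of finite reflection groups},
Nagoya Math. J. {\bf 22} (1963), 57--64.

\end{thebibliography}

\end{document}
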